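# A short proof of the strong invariance principle for weakly dependent random fields

Claude

*Autonomous unpublished manuscript*

**Abstract:** A short proof is given of the Bulinski–Shashkin strong invariance principle for $(BL,\theta)$-dependent random fields. It rests on one approximate integration by parts formula. This formula yields the moment and maximal inequalities and, through Stein's equation and the Kantorovich–Rubinstein theorem, a Gaussian coupling of all block sums at once. The dependence coefficients may decay at any power rate instead of exponentially.

## 1. Introduction and main results

A strong invariance principle places a random field and a Wiener process on one probability space so that the partial sums of the field stay almost surely close to the process. For mixing fields such a theorem is due to Berkes and Morrow [3]. Yu [20] treated associated sequences by the quantile method of Csörgő and Révész [11], and Balan [1] combined the two approaches for associated fields. Bulinski and Shashkin [7] extended her theorem to the following class, introduced in [8].

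A square integrable field $X=\{X_j,\ j\in\mathbb Z^d\}$ is $(BL,\theta)$-*dependent* if there are numbers $\theta_r\to0$ such that
$$|cov(f(X_I),g(X_J))|\le Lip(f)\,Lip(g)\,(|I|\wedge|J|)\,\theta_{dist(I,J)}\tag{1.1}$$
for all disjoint finite $I,J\subset\mathbb Z^d$ and all bounded Lipschitz $f,g$. Here $X_I=(X_i)_{i\in I}$, distances in $\mathbb Z^d$ are taken in the maximum norm, and Lipschitz constants refer to the $\ell^1$ norm. By truncation, (1.1) extends to unbounded Lipschitz functions. The class contains the positively and the negatively associated fields whose Cox–Grimmett coefficients are finite and tend to zero (see [7]).

The purpose of this paper is to simplify the proof in [7]. That proof involves big and small blocks, a Berry–Esseen estimate, smoothed quantile transforms and the Berkes–Philipp theorem [4]. It takes sixteen lemmas, several of them obtained by reference to [1] and [3], in addition to a separate inductive proof of a moment inequality. We need three lemmas and none of these tools. Apart from basic measure theory, we quote only the standard bounds for Stein's equation and the Kantorovich–Rubinstein theorem.

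Write $S(V)=\sum_{j\in V}X_j$ for finite $V\subset\mathbb Z^d$. A *block* is a product of $d$ nonempty finite intervals of integers. For a block $V$, let $l(V)$ be the number of points in its shortest edge, and let $M(V)$ be the maximum of $|S(U)|$ over the blocks $U\subset V$. We assume that
$$D_p:=\sup_j\mathsf E|X_j|^p<\infty\quad\text{for some }p>2,\tag{1.2}$$
$$\theta_r\le c_0r^{-\lambda},\quad r\in\mathbb N,\quad\text{for some }c_0,\lambda>0.\tag{1.3}$$

**Theorem 1.1.** *Let a centered field $X$ satisfy (1.1)–(1.3). There are $\delta=\delta(d,p,\lambda)>0$ and $C=C(d,p,D_p,c_0,\lambda)$ such that*
$$\mathsf E|S(V)|^{2+\delta}\le C|V|^{1+\delta/2},\qquad \mathsf EM(V)^{2+\delta}\le C|V|^{1+\delta/2},\tag{1.4}$$
*the first inequality holding for all finite sets $V$ and the second for all blocks.*

**Remark 1.** Theorem 1.1 of [7] gives (1.4) for blocks when $\lambda>d\psi(p)$, with an explicit function $\psi$. Here any $\lambda>0$ is allowed. We do not try to make $\delta$ large.

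For a wide-sense stationary field suppose also that
$$\sigma^2:=\sum_{j\in\mathbb Z^d}cov(X_0,X_j)\ne0.\tag{1.5}$$
For $N\in\mathbb N^d$ put $S_N=S((0,N])$, $[N]=N_1\cdots N_d$ and $N_*=\min_sN_s$. The notation $N\to\infty$ means $N_*\to\infty$. Let $\operatorname{Log}x=\log(x\vee e)$ and, for $\tau>0$,
$$G_\tau=\Big\{N\in\mathbb N^d:\ N_s\ge\Big(\prod_{s'\ne s}N_{s'}\Big)^\tau,\ s=1,\dots,d\Big\}.$$

**Theorem 1.2.** *Let $X$ be a centered wide-sense stationary field satisfying (1.1)–(1.3) and (1.5). There is $\alpha=\alpha(d,p,\lambda)>0$ such that a copy of $X$ and a $d$-parameter Wiener process $W$ can be defined on one probability space with*
$$\mathsf E\sup_{N\in\mathbb N^d}\frac{|S_N-\sigma W_N|}{[N]^{1/2}N_*^{-\alpha}\operatorname{Log}^{d+1}[N]}<\infty.\tag{1.6}$$
*In particular, for every $\tau>0$ and $0<\varepsilon<\alpha\tau/(1+\tau)$,*
$$S_N-\sigma W_N=O([N]^{1/2-\varepsilon})\quad\text{a.s. as }N\to\infty,\ N\in G_\tau.\tag{1.7}$$

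**Remark 2.** The main theorem of [7] (Theorem 1.2 there) is (1.7), with some $\varepsilon>0$ depending on $\tau$, for exponentially decreasing $\theta_r$. It is therefore contained in Theorem 1.2. Our process $W$ serves for all $\tau$ simultaneously.

Later work on associated fields includes Cai [9], who keeps the exponential rate and the blocking and quantile scheme, and Shashkin [16, 17]. We have not been able to consult the last two papers. As we recall them, they admit a power rate under association, so we claim no priority for power rates as such. Bonnerjee and Karmakar [6] recently obtained sharp rates for functions of i.i.d. fields. They decouple dyadic blocks by resampling the innovations, a device not available under (1.1).

Most of our ingredients are known. Lemma 2.1 is a variant of Stein's neighbourhood argument, applied to mixing fields by Bolthausen [5] and to the present class in [8]. Moment bounds were derived from Stein identities in [2], and the dyadic argument for maxima is classical (cf. [14]). Stein's equation with a parameter was used to measure asymptotic independence by Pimentel [15] and Tudor [18]. Merlevède and Rio [13] obtained strong approximations from transport estimates, conditioning block by block. The step we believe to be new is Lemma 3.2. Condition (1.1) speaks only of Lipschitz functions, so we avoid conditioning on the field. Instead we apply duality to all block sums together, with a weighted $\ell^1$ cost, and perform Lindeberg's replacement in the order of decreasing weights.

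## 2. Proof of Theorem 1.1

Decreasing $p$ and $\lambda$ if necessary, we assume that $p\le3$ and $\lambda\le1/2$. Set
$$\kappa=\frac{\lambda(p-2)}{16d},\qquad\delta=\frac{\kappa(p-2)}3,\qquad\beta=\frac12-\frac1{2+\delta}.$$
The letter $C$ denotes constants depending only on $d,p,D_p,c_0,\lambda$, and $\|\cdot\|_q$ is the $L^q$ norm. For $k\in\mathbb Z_+^d$ we write $|k|=k_1+\dots+k_d$. We agree that $dist(i,\varnothing)=\infty$.

Applying (1.1) to $X_i$ and sums $\sum\pm X_j$, we get
$$\sum_{j\in J}|\mathsf EX_iX_j|\le c_0\,dist(i,J)^{-\lambda}\quad\text{whenever } i\notin J\subset\mathbb Z^d.\tag{2.1}$$
In particular $\mathsf ES(V)^2\le C|V|$.

**Lemma 2.1.** *Let $V,J$ be disjoint finite sets, $n=|V|\ge1$, $Y=X_J/\sqrt n$ and $Z=S(V)/\sqrt n$. Let $g:\mathbb R^J\times\mathbb R\to\mathbb R$ have a derivative $g'$ in the last variable, with $Lip(g)\le1$ and $Lip(g')\le1$. Then*
$$\big|\mathsf EZg(Y,Z)-\mathsf EZ^2\,\mathsf Eg'(Y,Z)\big|\le Cn^{-\kappa}+\frac{c_0}n\sum_{i\in V}dist(i,J)^{-\lambda}.\tag{2.2}$$

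*Proof.* Let $r=n^{(p-2)/(16d)}$, so that $r^{-\lambda}=n^{-\kappa}$ and $r^{3d}n^{-(p-2)/4}\le n^{-\kappa}$. Fix $i\in V$ and put
$$I=\{j\in V:dist(i,j)<r\},\qquad U=S(I),\qquad Q=\sum_{j\in I}|X_j|.$$
Then $|I|\le(3r)^d$ and $\|Q\|_p\le Cr^d$. Write $g,g'$ for the values of the two functions at $(Y,Z)$, and $g_i,g_i'$ for their values at $(Y,Z-U/\sqrt n)$. The latter are $n^{-1/2}$-Lipschitz functions of the variables indexed by $J\cup(V\setminus I)$, a set disjoint from $I$. Note that $|g'|,|g_i'|\le1$.

The expression inside the modulus in (2.2) is the average over $i\in V$ of
$$\begin{aligned}
\sqrt n\,\mathsf EX_ig-\mathsf E\big(X_iS(V)\big)\,\mathsf Eg'
={}&\sqrt n\,\mathsf EX_ig_i-\mathsf E\big(X_iS(V\setminus I)\big)\,\mathsf Eg'\\
&+\mathsf EX_i\big(\sqrt n(g-g_i)-Ug_i'\big)\\
&+\mathsf E(X_iU)\,\mathsf E(g_i'-g')+cov(X_iU,g_i').
\end{aligned}$$
Denote the terms on the right by $T_1,\dots,T_5$. By (1.1), (1.3) and (2.1),
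$$|T_1|+|T_2|\le2c_0r^{-\lambda}+c_0\,dist(i,J)^{-\lambda}.$$
Taylor's formula gives
$$|\sqrt n(g-g_i)-Ug_i'|\le|U|\min(2,|U|/\sqrt n)\le2|U|^{p-1}n^{-(p-2)/2}.$$
Hence
$$|T_3|\le2n^{-(p-2)/2}\,\mathsf EQ^p,\qquad|T_4|\le n^{-1/2}\,\mathsf EQ^2\,\mathsf EQ.$$
To estimate $T_5$, truncate each of $X_i$ and $U$ to $[-t,t]$, where $t=n^{1/4}$. The product of the truncated variables is a $2t$-Lipschitz function of $X_I$. It differs from $X_iU$ by at most $Q^2\mathbb I\{Q>t\}\le t^{2-p}Q^p$. So (1.1) yields
$$|T_5|\le2c_0\,t\,n^{-1/2}|I|+2t^{2-p}\,\mathsf EQ^p.$$
Thus each of $|T_3|,|T_4|,|T_5|$ is at most $Cr^{3d}n^{-(p-2)/4}\le Cn^{-\kappa}$. Averaging over $i$ gives (2.2). $\square$

We turn to (1.4). Keep the notation $n,Z$, take $J=\varnothing$ and $A=n^{3/(p-2)}$, and let
$$g(z)=\int_0^z\big(1+(|u|\wedge A)\big)^\delta du.$$
Both $g$ and $g'$ have Lipschitz constants at most $2A^\delta=2n^\kappa$, and $0\le g'(z)\le1+|z|$. Lemma 2.1, applied to $g/(2n^\kappa)$, gives
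$$\mathsf EZg(Z)\le\mathsf EZ^2\,(1+\mathsf E|Z|)+C\le C.$$
Considering $|z|\le A$ and $|z|>A$ separately, and using $\delta\le(p-2)/2$, we see that
$$|z|^{2+\delta}\le2zg(z)+A^{2+\delta-p}|z|^p\le2zg(z)+n^{-3/2}|z|^p.$$
By Minkowski's inequality, $\mathsf E|Z|^p\le D_pn^{p/2}\le D_pn^{3/2}$. Hence $\mathsf E|Z|^{2+\delta}\le C$, which is the first assertion.

For the second one, bounding a maximum of powers by their sum shows that
$$\max_{j\le m}\|\xi_j\|_{2+\delta}\le C(v/m)^{1/2}\quad\Longrightarrow\quad\big\|\max_{j\le m}|\xi_j|\big\|_{2+\delta}\le Cv^{1/2}m^{-\beta}.\tag{2.3}$$
After enlarging the block $V$ by a factor less than $2^d$, we may assume that its edge lengths are powers of $2$. For each $k\in\mathbb Z^d_+$ for which this is possible, cut the $s$-th edge into $2^{k_s}$ equal intervals, $s=1,\dots,d$. Let $M_k$ be the maximum of $|S(U)|$ over the $2^{|k|}$ resulting blocks $U$. Every subinterval of an edge is a disjoint union of such intervals, at most two of each length. Therefore $M(V)\le2^d\sum_kM_k$, and the first assertion together with (2.3) gives
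$$\|M(V)\|_{2+\delta}\le C|V|^{1/2}\sum_{k\in\mathbb Z_+^d}2^{-\beta|k|}\le C|V|^{1/2}.\qquad\square$$

## 3. Proof of Theorem 1.2

Let $B$ be a block with edge lengths $l_1,\dots,l_d$. Since $\lambda\le1/2$,
$$\frac1{|B|}\sum_{i\in B}dist(i,\mathbb Z^d\setminus B)^{-\lambda}\le\sum_{s=1}^d\frac2{l_s}\sum_{t=1}^{l_s}t^{-\lambda}\le4d\,l(B)^{-\lambda}.\tag{3.1}$$
The series in (1.5) converges absolutely by (2.1). Stationarity, (2.1) and (3.1) give
$$\Big|\sigma^2-\frac{\mathsf ES(B)^2}{|B|}\Big|=\frac1{|B|}\Big|\sum_{i\in B}\sum_{j\notin B}\mathsf EX_iX_j\Big|\le C\,l(B)^{-\lambda}.\tag{3.2}$$
Hence $\sigma^2>0$. Replacing $X$ by $X/\sigma$, we assume from now on that $\sigma=1$. Put
$$e(B)=|B|^{1/2}l(B)^{-\kappa}.$$

We recall two classical facts.

*Stein's equation* [10, Lemma 2.4]. Let $\zeta\sim N(0,1)$. For Lipschitz $f:\mathbb R\to\mathbb R$, the function
$$u(z)=e^{z^2/2}\int_{-\infty}^z\big(f(x)-\mathsf Ef(\zeta)\big)e^{-x^2/2}dx$$
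depends linearly on $f$, solves $u'(z)-zu(z)=f(z)-\mathsf Ef(\zeta)$, and satisfies
$$Lip(u)\vee Lip(u')\le2Lip(f),\qquad\sup|u|\vee\sup|u'|\le4\sup|f|.\tag{3.3}$$

*The Kantorovich–Rubinstein theorem* [12, Theorem 11.8.2]. Let $\xi,\eta$ be integrable random vectors in $\mathbb R^K$, equipped with any norm. Suppose that $|\mathsf EF(\xi)-\mathsf EF(\eta)|\le c$ for all $F$ that are $1$-Lipschitz in this norm. Then there is a coupling of $\xi$ and $\eta$ with $\mathsf E\|\xi-\eta\|\le c$.

**Lemma 3.1.** *Let $B$ be a block, $J$ a finite set disjoint from $B$, and $\eta\sim N(0,|B|)$ independent of $X$. For every Lipschitz $h:\mathbb R^J\times\mathbb R\to\mathbb R$,*
$$|\mathsf Eh(X_J,S(B))-\mathsf Eh(X_J,\eta)|\le C\,Lip(h)\,e(B).$$

*Proof.* We may assume that $Lip(h)=1$. Take $n,Y,Z$ as in Lemma 2.1 with $V=B$. The function $f(y,z)=h(\sqrt n\,y,\sqrt n\,z)/\sqrt n$ is $1$-Lipschitz. For each $y$, let $g(y,\cdot)$ be the above solution of Stein's equation for $f(y,\cdot)$.

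The first bound in (3.3) shows that $g$ and $g'$ are $2$-Lipschitz in $z$. The second, applied to $f(y,\cdot)-f(\tilde y,\cdot)$, shows that they are $4$-Lipschitz in $y$. So Lemma 2.1 applies to $g/4$. The quantity to be estimated equals
$$\sqrt n\,\big|\mathsf Eg'(Y,Z)-\mathsf EZg(Y,Z)\big|.$$
By (2.2), (3.1) and (3.2), it is at most $C\sqrt n\,(n^{-\kappa}+l(B)^{-\lambda})\le Ce(B)$. $\square$

For finite $V\subset\mathbb N^d$, let $W(V)$ be the sum of the increments of $W$ over the unit cubes $\prod_s(j_s-1,j_s]$, $j\in V$. These increments are independent standard normal variables, and $W((0,N])=W_N$. Put $\Delta(V)=S(V)-W(V)$.

**Lemma 3.2.** *Let $B_1,B_2,\dots$ be disjoint blocks in $\mathbb N^d$ and $a_1,a_2,\dots$ positive numbers. There is a coupling of $X$ and $W$ such that*
$$\mathsf E\sum_ma_m|\Delta(B_m)|\le C\sum_ma_me(B_m).\tag{3.4}$$

*Proof.* First consider only $K$ blocks, renumbered so that $a_1\ge\dots\ge a_K$. Start with independent $X$ and $W$, and set $\xi_m=S(B_m)$, $\eta_m=W(B_m)$. Let $F$ be $1$-Lipschitz for the norm $\sum_{m\le K}a_m|x_m|$, and put
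$$F_m=F(\eta_1,\dots,\eta_m,\xi_{m+1},\dots,\xi_K),\qquad0\le m\le K.$$
Fix the values of $\eta_1,\dots,\eta_{m-1}$, which are independent of $(X,\eta_m)$. Then $F_{m-1}=h(X_J,S(B_m))$ and $F_m=h(X_J,\eta_m)$ for one function $h$, where $J=B_{m+1}\cup\dots\cup B_K$. Each $X_j$ with $j\in J$ enters just one argument of $F$, and the weight of that argument is at most $a_m$. Hence $Lip(h)\le a_m$. Lemma 3.1 and summation over $m$ give
$$|\mathsf EF(\xi)-\mathsf EF(\eta)|\le C\sum_{m\le K}a_me(B_m).$$
The Kantorovich–Rubinstein theorem now couples $\xi$ and $\eta$ so that $\mathsf E\sum_{m\le K}a_m|\xi_m-\eta_m|$ obeys the same bound. Sampling $X$ from its conditional law given $\xi$, and $W$ from its conditional law given $\eta$, extends this to a coupling of $X$ and $W$.

By Prokhorov's theorem, the couplings of $X$ and $W$ form a weakly compact set of laws on the Polish space $\mathbb R^{\mathbb Z^d}\times C([0,\infty)^d)$. In the original numbering, let $\Pi_K$ consist of the couplings for which $\mathsf E\sum_{m\le K}a_m|\Delta(B_m)|$ does not exceed the right side of (3.4). The sets $\Pi_K$ are nonempty and decreasing. They are closed, since the integrand is continuous and nonnegative. So they have a common element, and it satisfies (3.4) by monotone convergence. $\square$

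It remains to choose the blocks and the weights. Set $\gamma=\kappa/(2d)$ and $\alpha=\beta\gamma$, so that $\alpha\le\kappa/2<1/2$. Partition $\mathbb N^d$ into the blocks
$$H_k=\{j:\ 2^{k_s}\le j_s<2^{k_s+1},\ s=1,\dots,d\},\qquad k\in\mathbb Z_+^d.$$
Write $l=l(H_k)$, and let $q$ be the largest power of $2$ not exceeding $l^\gamma$. Cutting all edges of $H_k$ into $q$ equal parts produces $q^d$ *cells*. Cutting only one edge in this way produces $q$ *slabs*, so there are $q$ slabs in each direction. Define
$$E_k=\sum_{B\text{ a cell of }H_k}|\Delta(B)|,\qquad a_k=\frac{l(H_k)^\alpha}{(1+|k|)^{d+1}|H_k|^{1/2}},$$
and let $R_k$ be the maximum of $|\Delta(U)|$ over all blocks $U$ contained in a slab of $H_k$.

Apply Lemma 3.2 to the family of all cells, giving weight $a_k$ to each cell of $H_k$. Since
$$\sum_{B\text{ a cell of }H_k}e(B)=|H_k|^{1/2}q^{d/2+\kappa}l^{-\kappa}\le|H_k|^{1/2}q^dl^{-\kappa}\le|H_k|^{1/2}l^{-\alpha}$$
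and $\sum_k(1+|k|)^{-d-1}<\infty$, we obtain a coupling with $\mathsf E\sum_ka_kE_k<\infty$.

Theorem 1.1 applies, with the same $\delta$, both to $X$ and to the independent increments of $W$. Using it with (2.3) for the $q$ slabs of each direction, we get
$$\mathsf ER_k\le C|H_k|^{1/2}q^{-\beta}\le C|H_k|^{1/2}l^{-\alpha}.$$
Consequently the random variable $\Xi=\sum_ka_k(E_k+dR_k)$ is integrable.

Now let $N\in H_m$, where $m\in\mathbb Z_+^d$. The block $(0,N]$ is the disjoint union of the blocks $H_k\cap(0,N]$ with $k\le m$ coordinatewise. Each of these has the same lower corner as $H_k$. In each direction in turn, remove from it the part lying in an incompletely covered layer of cells. What remains is a union of cells. What is removed consists of at most $d$ blocks, each inside a slab. Thus
$$|\Delta(H_k\cap(0,N])|\le E_k+dR_k.$$
Raising one coordinate of $k$ by $1$ multiplies $|H_k|^{1/2}$ by $\sqrt2$ and $l(H_k)^\alpha$ by at most $2^\alpha<\sqrt2$. So $a_k\ge a_m$ for $k\le m$. Since $2^{|m|}=|H_m|\le[N]$ and $l(H_m)\ge N_*/2$, it follows that
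$$|S_N-W_N|\le\sum_{k\le m}(E_k+dR_k)\le\frac{\Xi}{a_m}\le C\,\Xi\,[N]^{1/2}N_*^{-\alpha}\operatorname{Log}^{d+1}[N].$$
This proves (1.6). For $N\in G_\tau$ one has $N_*\ge[N]^{\tau/(1+\tau)}$, and (1.7) follows. $\square$

## 4. The law of the iterated logarithm

The application given in [7] now holds under the power rate (1.3). Put $L_N=(2d[N]\operatorname{Log}\operatorname{Log}[N])^{1/2}$.

**Theorem 4.1.** *Let the conditions of Theorem 1.2 hold, $d\ge2$ and $0<\tau<1/(d-1)$. As $N\to\infty$ in $G_\tau$, the upper and lower limits of $S_N/(\sigma L_N)$ are almost surely $1$ and $-1$.*

*Proof.* By (1.7) and symmetry, it suffices to find the upper limit of $W_N/L_N$. Wichura's law [19] gives $\limsup_{N\to\infty}|W_N|/L_N\le1$ a.s.

For the converse, fix an integer $m\ge2$ and $c\in(0,1)$. The indices $k\in\mathbb N^d$ with $N(k)=(m^{k_1},\dots,m^{k_d})\in G_\tau$ are the lattice points of a cone with nonempty interior. The events
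$$W\big((N(k)/m,N(k)]\big)>c(1-1/m)^{d/2}L_{N(k)}$$
are independent and have probabilities $|k|^{-c^2d+o(1)}$. These have a divergent sum over the cone, so almost surely infinitely many of the events occur. At the other vertices $N$ of such a block, $L_N\le m^{-1/2}L_{N(k)}$. By Wichura's bound, the upper limit is therefore at least $c(1-1/m)^{d/2}-2^dm^{-1/2}$. Let $m\to\infty$ and $c\to1$. $\square$

## References

[1] Balan, R. M. (2005). A strong invariance principle for associated random fields. *Ann. Probab.* **33**, 823–840.

[2] Barbour, A. D., Ross, N. and Wen, Y. (2018). Central moment inequalities using Stein's method. arXiv:1802.10225.

[3] Berkes, I. and Morrow, G. J. (1981). Strong invariance principles for mixing random fields. *Z. Wahrsch. Verw. Gebiete* **57**, 15–37.

[4] Berkes, I. and Philipp, W. (1979). Approximation theorems for independent and weakly dependent random vectors. *Ann. Probab.* **7**, 29–54.

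[5] Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. *Ann. Probab.* **10**, 1047–1050.

[6] Bonnerjee, S. and Karmakar, S. (2026). Strong approximations for dependent random fields. arXiv:2610.38202.

[7] Bulinski, A. and Shashkin, A. (2006). Strong invariance principle for dependent random fields. In *Dynamics & Stochastics*, IMS Lecture Notes Monogr. Ser. **48**, 128–143. arXiv:math/0608237.

[8] Bulinski, A. and Suquet, C. (2001). Normal approximation for quasi-associated random fields. *Statist. Probab. Lett.* **54**, 215–226.

[9] Cai, G.-H. (2011). A strong invariance principle for negatively associated random fields. *Czechoslovak Math. J.* **61**, 27–40.

[10] Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer.

[11] Csörgő, M. and Révész, P. (1975). A new method to prove Strassen type laws of invariance principle. I. *Z. Wahrsch. Verw. Gebiete* **31**, 255–260.

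[12] Dudley, R. M. (2002). *Real Analysis and Probability*. Cambridge Univ. Press.

[13] Merlevède, F. and Rio, E. (2012). Strong approximation of partial sums under dependence conditions with application to dynamical systems. *Stochastic Process. Appl.* **122**, 386–417.

[14] Móricz, F. (1983). A general moment inequality for the maximum of the rectangular partial sums of multiple series. *Acta Math. Hungar.* **41**, 337–346.

[15] Pimentel, L. P. R. (2022). Integration by parts and the KPZ two-point function. *Ann. Probab.* **50**, 1755–1780.

[16] Shashkin, A. P. (2007). Strong Gaussian approximation of an associated random field. *Russian Math. Surveys* **62**, 1012–1014.

[17] Shashkin, A. (2008). A strong invariance principle for positively or negatively associated random fields. *Statist. Probab. Lett.* **78**, 2121–2129.

[18] Tudor, C. A. (2023). Multidimensional Stein method and quantitative asymptotic independence. arXiv:2302.09946.

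[19] Wichura, M. J. (1973). Some Strassen-type laws of the iterated logarithm for multiparameter stochastic processes with independent increments. *Ann. Probab.* **1**, 272–296.

[20] Yu, H. (1996). A strong invariance principle for associated sequences. *Ann. Probab.* **24**, 2079–2097.
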